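# Closed form of the β-function in φ⁴ theory at strong coupling

Claude

*Autonomous unpublished manuscript*

## (and the continuum limit with a complex bare charge)

**Abstract.** Suslov related the asymptotics $\beta(g)=dg$ of $O(n)$ symmetric $\varphi^4$ theory to zeros of functional integrals at complex bare parameters. We prove that such zeros exist on the infinite lattice for all $d$ and $n$. On the corresponding branches we find the $\beta$-function and the anomalous dimensions in closed form, with errors that are uniform up to $g=\infty$. Two regimes are treated: a large bare charge of any phase, and an imaginary bare charge of any modulus. The linear law is exact in both, but its first correction depends on the bare charge. For $d\ge4$ we remove the cut-off at a fixed mass and a fixed positive charge (sufficiently large if $d=4$), and calculate the limit exactly. It is not Gaussian, but it consists of contact terms only.

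## 1. Introduction

In four dimensions, the leading logarithmic approximation of Landau, Abrikosov and Khalatnikov [1] gives
$$g=\frac{g_0}{1+\beta_2g_0\ln\Lambda/m},\tag{1}$$
so the observable charge $g$ vanishes when the cut-off $\Lambda$ is removed. Beyond perturbation theory, this "zero charge" problem is usually discussed in terms of the Gell-Mann–Low function $\beta(g)$. A positive $\beta(g)$ growing as $g^\alpha$ produces a Landau pole for $\alpha>1$ and does not for $\alpha\le1$ [2].

Suslov [3] expressed the renormalization group (RG) functions through functional integrals and observed that $g$ becomes infinite at a zero of one of them. This gives
$$\beta(g)=dg,\qquad\eta=2,\qquad\eta_2=0\qquad(g\to\infty).\tag{2}$$
For $d<4$ a zero of another integral gives
$$\beta(g)=(d-4)g,\qquad\eta=4,\qquad\eta_2=4\qquad(g\to\infty).\tag{3}$$
He suggested that (2) and (3) are branches of one function, and that complex bare parameters allow a four-dimensional continuum theory with finite $g$. Later he obtained $\beta=dg$, with other anomalous dimensions, for real parameters in the Ising limit [4]. In that limit he expanded the RG functions for $d=4$, $n=1$ to the 13th order in $g^{-1/2}$ [5]; see the review [6].

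Three questions about the complex branches remained open. The zeros were inferred from a one-instanton approximation, which is not uniform in the volume. Only the leading terms (2), (3) were found. The limit $\Lambda\to\infty$ was not carried out.

The last question matters because for real bare parameters and $n=1$ the scaling limits are Gaussian when $d>4$ [7] and when $d=4$ [8]. Non-Gaussian limits with negative $g_0$ are known for a hierarchical model [9] and for $n=\infty$ [10]. The existence of an interacting theory at finite $n$ obeying the Osterwalder–Schrader axioms is still open [11].

We answer the three questions for the lattice theory in infinite volume.

(i) For large $|g_0|$ of any phase, we obtain all RG functions in closed form, Eq. (24). For $d=4$ and the nearest-neighbor lattice,
$$\beta(g)=8g\,\frac{\sqrt g-\sqrt{g_*}}{2\sqrt g-\sqrt{g_*}},\qquad g_*=-\frac{n+2}{2}\,g_0^3.\tag{4}$$
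The error in $\beta/g$ is $O(|g_0|^{-1/2})$, uniformly from the fixed point $g_*$ to $g=\infty$. For $d<4$, the asymptotics (2) and (3) are the two ends of one curve.

(ii) For imaginary $g_0$ of any modulus, however small, there are infinitely many branches with the asymptotics (2). They are produced by the instanton mechanism of [3] and have the closed form (32).

(iii) For $d=4$ and every sufficiently large $g>0$, and for $d>4$ and every $g>0$, there is a non-Gaussian limit $\Lambda\to\infty$ at fixed $g$ and $m$, with ${\rm Re}\,g_0>0$. It is given by Eq. (37). Its Green functions vanish at separated points, so it does not solve the problem posed in [11].

The tools are standard: the hopping expansion [12], applied to RG functions in [4, 5], and the convergence criterion of Kotecký and Preiss [13]. The new step in (i) and (iii) is to expand around a zero of the one-site propagator, where graphs of first and third order compete.

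## 2. Definition of the RG functions

Let $d,n\ge1$ be integers, and set the lattice spacing $a=\Lambda^{-1}$ equal to 1. The action of the $n$-component field is
$$S=\frac14\sum_{x,x'}J_{x-x'}(\varphi_x-\varphi_{x'})^2+\sum_x\Big(\frac12m_0^2\varphi_x^2+\frac18g_0\varphi_x^4\Big).\tag{5}$$
The kernel $J$ is real, has finite range and the symmetry of the lattice, and satisfies $J_0=0$ and $\sum x^2J_x=2d$. Let $D$ be the number of sites with $J_x\ne0$. We assume that
$$\tau=\frac1{2d}\sum_x x^2J_x^3\ne0;$$
for nearest neighbors $\tau=1$. The substitution $\varphi=\kappa^{1/2}\psi$ gives
$$S=\sum_x(t\psi_x^2+\psi_x^4)-\kappa\sum_{\{x,x'\}}J_{x-x'}\,\psi_x\!\cdot\psi_{x'},\qquad\kappa^2=\frac8{g_0},\qquad t=\frac\kappa2\Big(m_0^2+\sum_xJ_x\Big).\tag{6}$$
In a periodic box, the integrals over real $\psi$ are entire in $t$ and $\kappa$. They define the theory for complex parameters. For $|\arg\kappa|<\pi/4$, that is ${\rm Re}\,g_0>0$, they agree with the absolutely convergent integrals over real $\varphi$.

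Write $\langle\psi_0^\alpha\psi_x^\beta\rangle=G(x)\delta_{\alpha\beta}$, and let $I_{\alpha\beta\gamma\delta}$ be the sum of the three pairings of Kronecker symbols. In the infinite-volume limit, define
$$\chi=\sum_xG(x),\qquad\tilde\chi=\frac1{2d}\sum_xx^2G(x),\qquad\chi_4I_{\alpha\beta\gamma\delta}=\sum_{x,x',x''}\langle\psi_0^\alpha\psi_x^\beta\psi_{x'}^\gamma\psi_{x''}^\delta\rangle^c.\tag{7}$$
Up to powers of $\kappa$, these are the ratios $K_2/K_0$, $\tilde K_2/K_0$, $K_4/K_0$ of [3, Sec. 4]. We use the same renormalization conditions at zero momentum:
$$m^2=\frac\chi{\tilde\chi},\qquad g=-m^d\frac{\chi_4}{\chi^2},\qquad Z=\frac{\kappa\chi^2}{\tilde\chi},\qquad Z_2=-\frac{2\chi^2}{\chi'},\tag{8}$$
where a prime denotes $\partial/\partial t$. The functions $\beta$, $\eta$, $\eta_2$ are the derivatives of $g$, $\ln Z$, $\ln Z_2$ with respect to $\ln m$ at fixed $g_0$ and $\Lambda$. With $\Delta=\chi'\tilde\chi-\chi\tilde\chi'$, they are
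$$\frac\beta g=d-\frac{2\tilde\chi}\Delta\Big(2\chi'-\frac{\chi\chi_4'}{\chi_4}\Big),\qquad\eta=2+\frac{2\chi'\tilde\chi}\Delta,\qquad\eta_2=\frac{2\tilde\chi}\Delta\Big(2\chi'-\frac{\chi\chi''}{\chi'}\Big).\tag{9}$$
Suppose that $\chi'$, $\chi_4$ and $\Delta$ do not vanish. Then (9) takes exactly the values in (2) at a zero of $\tilde\chi$, and those in (3) at a zero of $\chi$.

Throughout, $C$ denotes constants independent of the volume and of the small parameter in use.

## 3. Zero-dimensional integrals

For $\kappa=0$ everything is expressed through
$$K_M(t)=\int_0^\infty r^{M+n-1}e^{-tr^2-r^4}\,dr.\tag{10}$$
Differentiation and integration by parts give
$$K_M'=-K_{M+2},\qquad(M+n)K_M=2tK_{M+2}+4K_{M+4}.\tag{11}$$
Thus $K_0$ solves a regular linear equation of second order, and $K_0$ and $K_2=-K_0'$ have no common zero.

The function $K_2$ has infinitely many zeros. Indeed, it is entire of order at most 2. With finitely many zeros it would equal $Pe^Q$ for polynomials $P,Q$, which is incompatible with its decay as $t^{-(n+2)/2}$ for $t\to+\infty$.

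The second and fourth one-site cumulants are $v\,\delta_{\alpha\beta}$ and $c_4I_{\alpha\beta\gamma\delta}$, where
$$v=\frac{K_2}{nK_0},\qquad c_4=\frac{K_4}{n(n+2)K_0}-v^2.\tag{12}$$
At any zero $t_s$ of $K_2$, Eq. (11) gives $4K_4=nK_0$. Hence
$$v(t_s)=0,\qquad v'(t_s)=-\frac14,\qquad c_4(t_s)=\frac1{4(n+2)}.\tag{13}$$
These values are the same at all zeros, which is why the closed form below does not depend on $s$.

We also need the two-saddle representation of [3], with bounds. Let $|t|$ be large and $\arg t$ close to $3\pi/4$. Put $\psi=\sqrt s\,\omega$, where $\omega$ is a unit vector with normalized measure $d\omega$. The radial weight is $s^{n/2-1}e^{-ts-s^2}ds$ on $s>0$. Within the lower half-plane, we deform this half-line into the sum of two contours,
$$\mathcal C_0:\ s=e^{-7\pi i/8}\sigma^2/|t|\quad(\sigma>0),\qquad\qquad\mathcal C_1:\ s=-t/2+\sigma\quad(\sigma\in\mathbb R).$$
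The factor $e^{-s^2}$ decays on the connecting arcs. The deformation is therefore valid in the presence of any entire factor bounded by $Ce^{C|\psi|^2}$.

Let $\nu_0,\nu_1$ be the resulting complex measures, both divided by the total weight of $\mathcal C_0$, which is $\Gamma(n/2)t^{-n/2}[1+O(t^{-2})]$. Let $r_c=(-t/2)^{1/2}$, with $\arg r_c\approx-\pi/8$.

On $\mathcal C_0$ we have ${\rm Re}\,ts\ge0.9\,\sigma^2$ and ${\rm Re}\,s^2\ge0$. On $\mathcal C_1$ we have $-ts-s^2=t^2/4-\sigma^2$, $|s|\ge|t|/3$ and $|\sqrt s+r_c|\ge|r_c|$. Consequently, on $\mathcal C_j$ ($j=0,1$),
$$\psi=(jr_c+\delta)\,\omega,\qquad|\delta|\le2|\sigma||t|^{-1/2},\qquad|d\nu_j|\le C|\rho|^je^{-\sigma^2/2}\,d\sigma\,d\omega.\tag{14}$$
Here $\rho$ is the instanton weight, which appears in
$$d\nu_1=\frac\rho{\sqrt\pi}e^{-\sigma^2}\Big[1+O\Big(\frac{(1+|\sigma|)^n}{t}\Big)\Big]d\sigma\,d\omega,\qquad\rho=\frac{\sqrt\pi\,r_c^{\,n-2}\,t^{n/2}}{\Gamma(n/2)}\,e^{t^2/4}.\tag{15}$$
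Finally, $|e^{-s^2}-1|\le\sigma^4/|t|^2$ on $\mathcal C_0$, so for complex $h$
$$\int e^{h\cdot\psi}d\nu_0=e^{h^2/4t}+O\big(t^{-2}e^{C|h|^2/|t|}\big).\tag{16}$$

## 4. General d-dimensional case

### 4.1. Cluster expansion

Introduce sources $h_x$, write $\exp(\kappa J_{x-x'}\psi_x\cdot\psi_{x'})=1+f_{xx'}$, and expand in the bond factors $f$. In both regimes below, the functional integral takes the form
$${\rm const}\cdot\prod_x\zeta(h_x)\cdot\Xi,\qquad\Xi=\sum_{\{\gamma_i\}}\prod_iw(\gamma_i).\tag{17}$$
Here $\zeta$ is a one-site generating function, and the sum runs over families of connected graphs ("polymers") without common sites. Each weight $w(\gamma)$ depends only on the sources at the sites of $\gamma$.

We use the following theorem [13; 14, Theorem 5.4]. Let $|\gamma|$ be the number of sites of $\gamma$, and suppose that
$$\sum_{\gamma\ni x}|w(\gamma)|\,e^{|\gamma|}\le1\qquad\text{for all }x.\tag{18}$$
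Then $\Xi\ne0$, and $\ln\Xi$ is a sum over clusters, that is, collections of polymers connected through common sites. A cluster contributes the product of its weights times a combinatorial coefficient, equal to 1 for a single polymer. The moduli of the contributions of all clusters containing a given site sum to at most 1.

Our polymers will have an integer order $q\ge1$ and at most $Cq$ sites. At most $C^q$ polymers of order $q$ will contain a given site, and
$$|w(\gamma)|\le(C\varepsilon)^q.\tag{19}$$
Apply the theorem to the majorant $(C\varepsilon_0)^q$, with $\varepsilon_0$ small and fixed. It follows that, for $\varepsilon<\varepsilon_0$, the clusters of total order at least $Q$ through a site contribute at most $(\varepsilon/\varepsilon_0)^Q$.

A cluster of order $Q$ has $O(Q)$ sites and diameter $O(Q)$. By Cauchy's estimate in the sources, the connected Green functions therefore have an infinite-volume limit, which is holomorphic in the parameters and decays exponentially. The tail estimate $O(\varepsilon^Q)$, multiplied by the Cauchy factors, survives summation over positions with any polynomial weight.

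### 4.2. Large bare charge

Let $t$ vary in a compact set without zeros of $K_0$. We choose this set to contain a neighborhood of one zero $t_s$ and of a path from $t_s$ to the real axis. The functions obtained are then analytic continuations of those of the real theory.

Take $\zeta(h)=\langle e^{h\cdot\psi}\rangle_{\kappa=0}$, with $|h|$ so small that $|\zeta-1|\le1/2$. The order of a polymer is its number of bonds. For small $\kappa$,
$$|f_{xx'}|\le C|\kappa|\,e^{\psi_x^2+\psi_{x'}^2}.$$
At most $D$ bonds meet at a site, and $e^{-\psi^4}$ makes every site integral bounded. Hence (19) holds with $\varepsilon=|\kappa|$.

The Taylor coefficients in $\kappa$ follow from the linked-cluster rules [12]. One sums over connected graphs without self-loops. Each line carries $\kappa J$, and each vertex with $j$ legs, external ones included, carries the $j$-th one-site cumulant. For $G(x)$ with $x\ne0$ the external legs lie on different vertices, and the first graphs are as follows.

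- One line gives $\kappa J_xv^2$.
- Two lines can only form a chain, which gives $O(\kappa^2v^3)$.
- With three lines there are eight legs. Either some vertex has two legs, which gives $O(\kappa^3v)$, or two four-leg vertices are joined by all three lines.

Since $\sum_{\beta\gamma\delta}I_{\alpha\beta\gamma\delta}I_{\alpha'\beta\gamma\delta}=3(n+2)\delta_{\alpha\alpha'}$, the last graph equals $(\kappa J_x)^3\cdot3(n+2)c_4^2/3!$. For $v=O(\kappa)$ we obtain
$$G(x)=\kappa J_xv^2+\frac{n+2}2\,\kappa^3J_x^3c_4^2+O(\kappa^4)\quad(x\ne0),\qquad G(0)=v+O(\kappa^2),\tag{20}$$
and $\chi_4=c_4+O(\kappa)$. The errors are summable over $x$ with any polynomial weight.

The two terms of $G(x)$ are of the same order when $t-t_s\sim\kappa$. Accordingly, set
$$t=t_s-4b\kappa z,\qquad b^2=-\frac\tau{32(n+2)},\tag{21}$$
with $z$ in any fixed disc. By (13), $v=b\kappa z+O(\kappa^2)$. Equation (20) then gives
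$$\begin{gathered}\chi=b\kappa A,\qquad\tilde\chi=-b^2\kappa^3B,\qquad\chi_4=\frac U{4(n+2)},\\A=z+O(\kappa),\qquad B=1-z^2+O(\kappa),\qquad U=1+O(\kappa).\end{gathered}\tag{22}$$
The functions $A,B,U$ are bounded, hence holomorphic in $(z,\kappa)$ also at $\kappa=0$. The estimates may therefore be differentiated in $z$. Substitution into (8) gives the exact relations
$$m^2=M^2\frac AB,\qquad g=g_*\,UA^{d/2-2}B^{-d/2},\qquad M^2=-\frac1{b\kappa^2},\qquad g_*=\frac{g_0M^d}\tau.\tag{23}$$
Note that $M^4=-(n+2)g_0^2/2\tau$. For odd $d$, square roots are continued from a chosen initial value.

The Wronskian $\Delta$ is proportional to $1+z^2+O(\kappa)$, and (9) yields
$$\boxed{\begin{gathered}g=g_*\,z^{d/2-2}(1-z^2)^{-d/2},\qquad\frac{\beta}g=d-4\,\frac{1-z^2}{1+z^2},\\\eta=\frac4{1+z^2},\qquad\eta_2=4\,\frac{1-z^2}{1+z^2}.\end{gathered}}\tag{24}$$
The first formula is (23) with $A,B,U$ replaced by their limits. The other three hold with an additive error $O(\kappa)$, uniformly on compact sets not containing $z=\pm i$. All dependence on $n$, $J$ and $g_0$ is contained in the scale $g_*$.

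By Rouché's theorem, $B$ has a simple zero at $z=1+O(\kappa)$. The quantities $\chi$, $\chi'$, $\chi_4$ and $\Delta$ do not vanish there. Near this zero, the function
$$(g_*/g)^{2/d}=BA^{4/d-1}U^{-2/d}$$
is a holomorphic coordinate, and it differs by $O(\kappa)$ from its limit. So the error in (24), regarded as a function of $g$, is uniform up to $g=\infty$. Moreover, at fixed $g_0$ we have the exact expansion
$$\frac{\beta(g)}g=d+\sum_{j\ge1}b_j(g_0)\Big(\frac{g_*}g\Big)^{2j/d},\qquad b_1=-2+O(\kappa).\tag{25}$$
Its radius of convergence is bounded below uniformly in small $\kappa$. Similar series for $\eta$ and $\eta_2$ begin with exactly 2 and 0. Every direction of approach to $g=\infty$ occurs, including the real one. This proves (2) in infinite volume.

In the same way, $A$ has a simple zero at $z=O(\kappa)$, and for $d<4$ it gives (3). The segment between the two zeros continues one asymptotics into the other. The two branches of $\beta(g)$ meet at a square-root branch point, where $dg/dz=0$ and $z^2=(4-d)/(4+d)+O(\kappa)$. This confirms the suggestion of [3].

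For $d=4$ the parameter can be eliminated. Put $w=(g_*/g)^{1/2}=BU^{-1/2}=1-z^2+O(\kappa)$. Then
$$\frac\beta g=\frac{8(1-w)}{2-w},\qquad\eta=\frac4{2-w},\qquad\eta_2=\frac{4w}{2-w},\qquad g_*=-\frac{(n+2)g_0^3}{2\tau^2}.\tag{26}$$
The error is $O(\kappa)$ on compact sets not containing $w=2$, and by Rouché's theorem every such $w$ is attained. This is Eq. (4).

For $\arg g_0=\pm\pi/3$ the scale $g_*$ is positive. Then (26) covers the whole half-line $g_*\le g<\infty$, along which $\beta/g$ rises from 0 to 4. The zero of $A$ is an exact fixed point: there $\beta=0$, $m=0$ and $g=g_*[1+O(\kappa)]$.

### 4.3. Bare charge of arbitrary modulus

Now fix any $|\kappa|>0$ and take $\kappa=\pm|\kappa|e^{3\pi i/4}$, so that $g_0=i|g_0|$. The small parameter will be $1/|t|$. For the upper sign, $m_0^2$ is large and almost positive, as in [3]. Define
$$y(t)=-\frac{t^2\rho E}n={\rm const}\cdot t^{n+1}e^{t^2/4},\qquad E=\exp\Big(-\frac{\kappa^2}8\sum_xJ_x^2\Big).\tag{27}$$
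After taking logarithms, the equation $y=1$ becomes a contraction for $t^2$. For each large integer $k$ it has a solution $t_k$ with $t_k^2=-8\pi ik+O(\ln k)$ and $\arg t_k\to3\pi/4$.

Near $t_k$ we use the coordinate $\ell=\ln y$, ranging over any fixed disc. There
$$t=t_k[1+O(t^{-2})],\qquad\frac{d\ell}{dt}=\frac t2\,[1+O(t^{-2})],\qquad\rho=O(t^{-2}).$$
Since ${\rm Re}\,t^2=O(\ln|t|)$, we also have ${\rm Re}\,\kappa t\to0$. This is the reason for the chosen phase of $\kappa$: the interaction of two neighboring instantons is almost a pure phase.

Write the measure at each site as $\nu_0+\nu_1$, and call a site *marked* if it carries $\nu_1$. Take for $\zeta$ the integral (16). A polymer is now any connected graph with a subset of marked sites, except a single unmarked site. Its order is
$$q=2\,(\text{number of marked sites})+(\text{number of bonds with no marked end}).$$
It has at most $Dq$ bonds, so the counting conditions of Sec. 4.1 hold.

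By (14), the exponent of a bond equals
$$\kappa J\,(\omega\cdot\omega')\big(jj'r_c^2+jr_c\delta'+j'r_c\delta+\delta\delta'\big).$$
The first term has bounded real part. The next two are $O(|\sigma|+|\sigma'|)$, and the last is $O(\sigma\sigma'/t)$. Hence $|f|\le Ce^{(\sigma^2+\sigma'^2)/8D}$, with an extra factor $|t|^{-1}$ if both ends are unmarked.

Let $|h_x|\le|t|^{-1/2}$ at marked sites and $|h_x|\le|t|^{1/2}$ at the others. Then $|e^{h\cdot\psi}|\le e^{C(1+|\sigma|)}$, and $\zeta$ is bounded away from zero by (16). Integration with (14) gives
$$|w(\gamma)|\le(C/|t|)^q.\tag{28}$$
Thus Sec. 4.1 applies when all $|h_x|\le|t|^{-1/2}$. By Cauchy's estimate, clusters of order $q\ge4$ contribute $O(t^{-3})$ to the two-point sums and $O(t^{-2})$ to $\chi_4$.

Only finitely many clusters of order $q\le3$ contain a given site, and each has at most one marked site. For these we use the larger domain of sources in (28). Such a cluster contributes $O(t^{-q})$, multiplied by $|t|^{1/2}$ for each external leg at the marked site and by $|t|^{-1/2}$ for each other leg.

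We need $G(0)$ up to $O(t^{-2})$, $G(x\ne0)$ up to $O(t^{-3})$, and $\chi_4$ up to $O(t^{-1})$. By this counting, only three contributions remain.

- The factor $\zeta$ gives $1/2t$ in $G(0)$.
- One unmarked bond gives $\kappa J_x/(2t)^2$ in $G(x)$.
- The polymers of order 2 with a mark are stars centered at the marked site.

The sum of all stars centered at the origin is
$$\int d\nu_1\,\frac{e^{h_0\cdot\psi}}{\zeta(h_0)}\prod_{x\ne0}\frac{\zeta(h_x+\kappa J_x\psi)}{\zeta(h_x)}=\rho E\int d\omega\,\exp\Big[r_c\,\omega\cdot\Big(h_0+\frac\kappa{2t}\sum_xJ_xh_x\Big)\Big]+O(t^{-3}).\tag{29}$$
Here we used (15), (16) and $\psi=r_c\omega+O(\sigma|t|^{-1/2})$. The error is uniform in the larger domain of sources, so it counts as a cluster of order 3.

We have $\rho Er_c^2/n=y/2t$, and a star can be centered at either end of a bond. Differentiation with respect to the sources gives
$$G(0)=\frac{1+y}{2t}+O(t^{-2}),\qquad G(x)=\frac{\kappa J_x(1+2y)}{(2t)^2}+O(t^{-3})\quad(x\ne0),\tag{30}$$
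and $\chi_4=\rho Er_c^4/[n(n+2)]+O(t^{-1})$. Therefore
$$\chi=\frac{1+y+O(t^{-1})}{2t},\qquad\tilde\chi=\kappa\,\frac{1+2y+O(t^{-1})}{(2t)^2},\qquad\chi_4=-\frac{y+O(t^{-1})}{4(n+2)}.\tag{31}$$
The errors are holomorphic in $\ell$ and may be differentiated. Substitution into (8) and (9) gives
$$\boxed{\begin{gathered}g=g_k\,y\,(1+y)^{d/2-2}(1+2y)^{-d/2},\qquad g_k=\frac{t_k^2}{n+2}\Big(\frac{2t_k}\kappa\Big)^{d/2},\\\frac\beta g=d-\frac{2(1-y)(1+2y)}y,\qquad\eta=-4y,\qquad\eta_2=\frac{2(1-y)(1+2y)}y.\end{gathered}}\tag{32}$$
The errors are $O(k^{-1/2})$, in the same sense as in (24).

The argument leading to (25) applies again. For every large $k$, $\tilde\chi$ has a simple zero near $y=-1/2$. There (2) holds exactly, and $\beta/g$ is a convergent series in $g^{-2/d}$:
$$\frac{\beta(g)}g=d+\big[3+O(k^{-1/2})\big]\Big(-\frac{2g_k}g\Big)^{2/d}+\ldots\tag{33}$$
For $d<4$, the zero of $\chi$ near $y=-1$ gives (3).

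## 5. Continuum limit

Let $d\ge4$, restore the spacing $a$, and prescribe $m>0$ and $g>0$. We look for bare parameters in the region (21) such that
$$\frac\chi{\tilde\chi}=(ma)^2,\qquad-(ma)^{d-4}\frac{\chi_4}{\tilde\chi^2}=g.$$
Introduce
$$\kappa_1=e^{i\pi/6}\Big[\frac{256(n+2)(ma)^{d-4}}{\tau^2g}\Big]^{1/6}.\tag{34}$$
By (22), both conditions are met if
$$A+b\kappa^2(ma)^2B=0,\qquad\kappa\,(B^2/U)^{1/6}=\kappa_1.\tag{35}$$
The left-hand sides vanish at $z=\kappa=0$, and their Jacobian with respect to $(z,\kappa)$ equals 1 there. By the implicit function theorem, (35) has a solution for all sufficiently small $\kappa_1$ and $ma$, with
$$z=O(\kappa_1),\qquad\kappa=\kappa_1[1+O(\kappa_1)].$$

For $d=4$, smallness of $\kappa_1$ means that $g$ exceeds a constant $g_1(n,J)$, and $g_0$ has a finite limit as $a\to0$. For $d>4$ it holds for every $g>0$ once $a$ is small. In both cases $\arg g_0=-\pi/3+O(\kappa_1)$, so the original integrals over real $\varphi$ converge absolutely.

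For a smooth $n$-component test function $F$ with compact support, the renormalized field $Z^{-1/2}\varphi$ smeared with $F$ is
$$\Phi(F)=\lambda\sum_xF(ax)\cdot\psi_x,\qquad\lambda^2=\frac{a^d}{m^2\chi}.\tag{36}$$
The renormalization conditions give
$$\lambda^2\chi=\frac{a^d}{m^2},\qquad\lambda^2a^2\tilde\chi=\frac{a^d}{m^4},\qquad\lambda^4\chi_4=-\frac{g\,a^d}{m^{d+4}}.$$
Since $\chi_4$ is bounded away from zero, $\lambda=O(a^{d/4})$. For small $a$, the sources $\lambda F(ax)$ therefore lie in the domain of convergence of Sec. 4.2. We expand $\ln\langle e^{\Phi(F)}\rangle$, which is even in $F$.

*Second order.* By (20) and (22), $\sum|x|^4|G(x)|=O(\kappa^3)=O(\tilde\chi)$. Taylor's formula and the lattice symmetry give
$$\sum_{x'}G(x')F(ax+ax')=\chi F(ax)+a^2\tilde\chi\,\nabla^2F(ax)+O(a^4\tilde\chi).$$
So this term tends to $\frac12\int[F^2/m^2-(\nabla F)^2/m^4]$.

*Fourth order.* The connected four-point function decays exponentially, uniformly in $a$. This term therefore equals
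$$\tfrac18\lambda^4\chi_4\sum_x\big(F^2(ax)\big)^2+O(a).$$

*Higher orders.* For sources on $O(a^{-d})$ sites and within a fixed polydisc, the logarithm of the generating functional is holomorphic and bounded by $Ca^{-d}$. By Cauchy's estimate, all terms of order six and higher sum to $O(a^{-d}\lambda^6)=O(a^{d/2})$.

Collecting the terms, we obtain
$$\boxed{\lim_{a\to0}\ln\big\langle e^{\Phi(F)}\big\rangle=\int d^dx\left\{\frac{F^2}{2m^2}-\frac{(\nabla F)^2}{2m^4}-\frac{g\,(F^2)^2}{8m^{d+4}}\right\}.}\tag{37}$$

The limit is Euclidean invariant, independent of $J$, and not Gaussian. Its propagator is $(m^2-p^2)/m^4$, so
$$\Gamma_2(p)=m^2+p^2+O(p^4),\qquad\Gamma_4(0)=g\,m^{4-d}.$$
These are exactly the renormalization conditions imposed on the two- and four-point vertices in [3]. The survival of a fourth cumulant when the variance is tuned to zero is known from central limit theorems for signed measures [15]. Here the gradient term survives along with it, at the prescribed values of $m$ and $g$.

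## 6. Concluding remarks

The leading asymptotics (2) is exact on every branch constructed above, but the corrections are not universal. The coefficient of $g^{1-2/d}$ in (25) is proportional to $g_0^{1+2/d}$ at large $|g_0|$. In (33) it grows without bound with $k$ at a fixed $g_0$. The independence of $\beta(g)$ from $g_0$, assumed in [3], therefore fails at the first correction. Equation (23) shows why: the linear law sets in only for $|m|\gg\Lambda$, whereas renormalizability presupposes $m\ll\Lambda$, as was noted in [4].

Equation (37) shows that the triviality results [7, 8] do not extend to complex bare parameters, even when ${\rm Re}\,g_0>0$. It also shows that finite $g$ and $m$ at $\Lambda=\infty$ do not by themselves give a theory of interacting particles. All Green functions of (37) vanish at separated points, and $m$ is not an inverse correlation length. More generally, correlations decay on the scale of the lattice spacing in both regions of Sec. 4. A continuum theory with propagation, if one exists at complex $g_0$, must lie outside these regions.

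We have not treated real $g_0$ of small or moderate size. We also do not claim that the branches (24) and (32) coincide with a sum of the renormalized perturbation series.
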